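# High-Dimensional Edgeworth Expansion and Bootstrap for Discrete Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the distribution function of a normalized sum of $n$ bounded random vectors in $\mathbb R^d$, where $d$ may be much larger than $n$. The covariance is nondegenerate, but no density, Stein kernel or Cramér condition is assumed. For lattice data we prove an Esseen-type expansion with error $1/n$ up to powers of $\log(dn)$, under a condition on the one-dimensional marginals that holds automatically for binary data. We then show that high dimension can take the place of smoothness. For every bounded distribution, the classical Edgeworth expansion of any order $s$ is valid for the maximum at generic thresholds once $d$ exceeds a power of $n$. For unit variances and bounded spectrum the critical dimension is $n^s$, up to logarithms, and no lattice distribution allows a smaller one. Under the same covariance conditions, Efron's bootstrap with a fixed generic vector of small offsets is second-order accurate for arbitrary discrete data when $d\ge n$.

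## 1. Introduction

Gaussian approximation of maxima underlies much of simultaneous inference in high dimensions. Chernozhukov, Chetverikov and Kato (2013, 2017) proved its validity when the dimension is exponentially large in a power of the sample size. For nondegenerate covariance matrices, Fang and Koike (2021), Lopes (2022) and Chernozhukov, Chetverikov and Koike (2023) brought the error down to $n^{-1/2}$, up to logarithmic factors. These results apply to discrete and continuous data alike.

Koike (2026) went beyond this rate. He obtained an Edgeworth expansion over rectangles with remainder $1/n$ up to logarithms, and deduced second-order accuracy of wild bootstraps. Song and Feng (2026) treated the $k$th largest coordinate, and two recent preprints (arXiv:2612.33613, arXiv:2612.50355) give expansions for self-normalized maxima. Koike and Song and Feng assume that the observations have Stein kernels. This forces every coordinate to have an absolutely continuous component, so binary responses, genotypes and counts are excluded. To our knowledge, no expansion has been available for lattice data with general dependence and $d>n$.

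In fixed dimension the obstruction is well understood. Lattice sums have an extra oscillating term of order $n^{-1/2}$ (Esseen, 1945; Bhattacharya and Ranga Rao, 1976, Chapter 5; see Fang and Liu, 2022, for a proof by Stein's method). This term destroys the second-order accuracy of the bootstrap (Singh, 1981) and makes the coverage of binomial intervals erratic (Brown, Cai and DasGupta, 2002). It can be reduced by adding fresh noise (Lahiri, 1993), by combining incommensurable lattices (Decrouez and Hall, 2013), or by giving the summands generic weights (Klartag and Sodin, 2012). The classical multivariate expansion requires the joint minimal lattice, and its constants depend on $d$ in an unspecified way.

This paper develops a higher-order theory for discrete data in high dimensions. We first identify the oscillating term. It is a sum of $d$ univariate sawtooth functions, weighted by the gradient of the Gaussian distribution function. In the worst case its size is governed by the $\ell_1$ norm of this gradient. For generic thresholds it is governed by the $\ell_2$ norm, which is a negative power of $d$ at the relevant levels. We show that this cancellation occurs for every bounded distribution and at every order, and we apply it to Efron's bootstrap.

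The proofs combine the telescoping identity of Bergström (1951) with $\ell_1$ bounds for Gaussian derivative tensors. Fixed-order bounds of this type go back to Bentkus (1990) and Anderson, Hall and Titterington (1998). We need them for orders growing like $\log(dn)$. The lattice step is a localized version of the coupling idea of Mineka (1973). In the bootstrap proof we absorb the random critical value into the summands, following Koike (2026) and Song and Feng (2026).

Section 2 states the main results, Section 3 treats correlated binary data, and Section 4 concludes. The proofs are in Appendix A.

**Notation.** Put $L=\log(edn)$ and $\mathbf 1=(1,\dots,1)^\top$. Inequalities between vectors are coordinatewise. For tensors, $\|\cdot\|_1$ is the sum and $\|\cdot\|_\infty$ the maximum of the absolute entries, and $\langle\cdot,\cdot\rangle$ is the entrywise inner product. For a smooth function $g$ on $\mathbb R^d$, set
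$$|g|_r=\sup_x\|\nabla^rg(x)\|_1 .$$
We write $\Phi,\phi$ for the standard normal distribution function and density, $\phi_v$ for the $N(0,v)$ density, and $\Phi_V$ for the distribution function of $N(0,V)$.

## 2. Main Results

### 2.1 Expansion for lattice data

Let $X,X_1,\dots,X_n$ be i.i.d. centered vectors in $\mathbb R^d$ with covariance $\Sigma$, and put $\sigma_j^2=\Sigma_{jj}$. Define
$$S_n=n^{-1/2}\sum_{i=1}^nX_i,\qquad F_n(x)=\mathbb P(S_n\le x),\qquad F=\Phi_\Sigma .$$
The Edgeworth polynomials $P_r$ are defined by the formal identity
$$\Big\{\mathbb Ee^{-\varepsilon\langle X,z\rangle}\,e^{-\varepsilon^2z^\top\Sigma z/2}\Big\}^{1/\varepsilon^2}=\sum_{r\ge0}\varepsilon^rP_r(z).\tag{2.1}$$
The classical expansion of order $s\ge1$ is $F_{n,s}=\sum_{r=0}^sn^{-r/2}P_r(\nabla)F$. In particular,
$$F_{n,1}=F-\frac1{6\sqrt n}\langle \mathsf M,\nabla^3F\rangle,\qquad \mathsf M=\mathbb EX^{\otimes3}.$$

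**Assumption 2.1.** For constants $b,\sigma>0$, we have $\|X\|_\infty\le b$ almost surely and $\Sigma\succeq\sigma^2I_d$. Moreover, $L^{14}\le n$.

**Assumption 2.2.** There is a constant $\beta>0$ such that each $X_j$ takes values in a lattice $a_j+h_j\mathbb Z$ with $h_j\ge\beta$, and some two adjacent points of this lattice each have probability at least $\beta$.

**Remark 2.1.** Assumption 2.2 concerns only the marginals. The joint law may lie on any sublattice, for example because of parity constraints. If every coordinate takes two values, Assumption 2.2 follows from Assumption 2.1.

Throughout, $c$ and $C$ are positive constants depending only on $b,\sigma$ and the fixed parameters $\beta,s,\epsilon,K,a$ that occur in the statement at hand. All statements hold for $n$ larger than such a constant.

Let $\psi(y)=\lfloor y\rfloor-y+\frac12$.

**Theorem 2.1.** Under Assumptions 2.1 and 2.2,
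$$\sup_{x\in\mathbb R^d}\left|F_n(x)-F_{n,1}(x)-\frac1{\sqrt n}\sum_{j=1}^dh_j\,\psi\!\left(\frac{\sqrt n\,x_j-na_j}{h_j}\right)\partial_jF(x)\right|\le\frac{CL^{12}}n .$$

Equivalently, $F_n(x)=F_{n,1}(\bar x)+O(L^{12}/n)$, where $\bar x_j$ is the midpoint of the lattice cell of $S_{n,j}$ that contains $x_j$. Thus the usual continuity correction, applied to each coordinate separately, removes the whole lattice effect at order $n^{-1/2}$.

### 2.2 Expansions of every order without smoothness

We now drop Assumption 2.2. Let
$$\xi\sim N(0,\eta^2I_d),\qquad \eta=L^4/\sqrt n,$$
be independent of the data. We call $\xi$ the vector of *offsets*. It is drawn once and then held fixed, so the results below concern individual values of $\xi$ rather than averages over $\xi$. Put
$$\pi(x)=\exp\Big\{-\tfrac12\min_j(x_j/\sigma_j)_+^2\Big\}.$$

**Theorem 2.2.** Suppose Assumption 2.1 holds, and fix $s\ge1$. For each $x\in\mathbb R^d$, with probability at least $1-e^{-L^{3/2}}$ over $\xi$,
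$$|F_n(x+\xi)-F_{n,s}(x+\xi)|\le C\left\{\Big(\frac{L^3}n\Big)^{(s+1)/2}+L^6\sqrt{\frac{\pi(x)}n}\right\}.$$

The first term has the order of the next Edgeworth term. The second accounts for all arithmetic effects, whatever the distribution of $X$. By conditioning, the theorem also applies to any random threshold vector that has $\xi$ as an independent additive component.

For maxima, let $G(t)=F(t\mathbf 1)$. Fix $\epsilon\in(0,1/4)$ and define
$$\mathcal T_\epsilon=\{t:\epsilon\le G(t)\le1-\epsilon\},\qquad \pi_\epsilon=\sup_{t\in\mathcal T_\epsilon}\pi(t\mathbf 1).$$
For given $\xi$, the statistic $T=\max_j(S_{n,j}-\xi_j)$ has distribution function $t\mapsto F_n(t\mathbf 1+\xi)$.

**Corollary 2.1.** Under Assumption 2.1, with probability at least $1-e^{-L^{3/2}}$ over $\xi$,
$$\sup_{t\in\mathcal T_\epsilon}|F_n(t\mathbf 1+\xi)-F_{n,s}(t\mathbf 1+\xi)|\le C\left\{\Big(\frac{L^3}n\Big)^{(s+1)/2}+L^6\sqrt{\frac{\pi_\epsilon}n}\right\}.$$
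If $\sigma_j=1$ for all $j$, then $\pi_\epsilon\le Cd^{-\sigma^2}e^{C\sqrt{\log d}}$. If in addition $\Sigma\preceq KI_d$, then $\pi_\epsilon\le C\sqrt L/d$.

For unit variances, the expansion of order $s$ therefore has its classical accuracy, up to logarithms, whenever $d\ge n^\gamma$ for a fixed $\gamma>s/\sigma^2$. Under a bounded spectrum, $d\ge n^s$ suffices. The next result shows that this threshold is sharp up to logarithms.

**Theorem 2.3.** Under Assumptions 2.1 and 2.2, for every $s\ge1$ and $t\in\mathcal T_\epsilon$,
$$\mathbb E\big\{F_n(t\mathbf 1+\xi)-F_{n,s}(t\mathbf 1+\xi)\big\}^2\ge\frac c{nd}.$$

### 2.3 Coverage of Efron's bootstrap

Let $X_1^*,\dots,X_n^*$ be drawn with replacement from the data, and let $\bar X$ be the sample mean. Put
$$T^*=\max_j\Big\{n^{-1/2}\sum_{i=1}^n(X^*_{ij}-\bar X_j)-\xi_j\Big\}.$$
Let $\hat c_{1-\alpha}$ be the $(1-\alpha)$-quantile of $T^*$ given the data and $\xi$. Define
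$$c_\alpha=G^{-1}(1-\alpha),\qquad f_\alpha=G'(c_\alpha),\qquad \Psi_\alpha=\nabla^2F(c_\alpha\mathbf 1),$$
$$R(\alpha)=\frac{\mathbb E\{(X^\top\Psi_\alpha X)(X^\top\Psi_\alpha\mathbf 1)\}}{2\sqrt n\,f_\alpha}.$$

**Theorem 2.4.** Suppose Assumption 2.1 holds, and let $\alpha\in[2\epsilon,1-2\epsilon]$. With probability at least $1-1/n$ over $\xi$,
$$\big|\mathbb P(T>\hat c_{1-\alpha}\mid\xi)-\alpha+R(\alpha)\big|\le C\left\{\frac{L^{10}}n+L^7\sqrt{\frac{\pi_\epsilon}n}\right\}.$$

The term $R(\alpha)$ is the one found by Koike (2026) for smooth data and third-moment-matching multipliers. No lattice term appears.

**Corollary 2.2 (Second-order accuracy).** If in addition $\sigma_j=1$ for all $j$ and $\Sigma\preceq KI_d$, then for the same values of $\xi$,
$$\big|\mathbb P(T>\hat c_{1-\alpha}\mid\xi)-\alpha\big|\le C\left\{\frac{L^{10}}n+\frac{L^8}{\sqrt{nd}}\right\}.$$

For $d\ge n$ the coverage error is thus $O(L^{10}/n)$ for every distribution in this class. Once $\xi$ is fixed, the test involves no randomization. On the scale of the mean, the offsets are $O(L^5/n)$ with high probability.

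## 3. Correlated binary data

Offsets are unnecessary when the parameters of the model are themselves generic. Let $U$ be a random vector in $[0,1]^d$ with uniform marginals and arbitrary dependence. Fix $a\in(0,1/2)$, and for $p\in[a,1-a]^d$ put
$$X_j=\frac{1\{U_j\le p_j\}-p_j}{\sqrt{p_j(1-p_j)}}.$$
Then $\max_jS_{n,j}$ is the usual maximum of score statistics for $d$ proportions. Write $\Sigma(p)$ for the covariance of $X$.

**Proposition 3.1.** Suppose $\Sigma(p)\succeq\sigma^2I_d$ for all $p\in[a,1-a]^d$, and $L^{14}\le n$. For all $p$ outside a set of relative Lebesgue measure at most $1/n$, and all $t\in[0,L]$,
$$\Big|\mathbb P\big(\max_jS_{n,j}\le t\big)-F_{n,1}(t\mathbf 1)\Big|\le C\left\{\frac{L^{12}}n+\frac{Le^{-t^2/4}}{\sqrt n}\right\}.$$

If the correlation matrices also have bounded spectrum and $d\ge n$, the right-hand side is $O(L^{12}/n)$ on $\mathcal T_\epsilon$. Some exceptional set is unavoidable. When $p_j=1/2$ for all $j$, Theorem 2.1 shows that the maximum has an atom of size $2G'(t)/\sqrt n+O(L^{12}/n)$ at each lattice point $t$.

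## 4. Conclusion

Higher-order approximation of high-dimensional maxima does not require smooth data. For lattice data it holds at all thresholds after a coordinatewise continuity correction. For arbitrary bounded data it holds to every order at generic thresholds, provided the dimension is a large enough power of the sample size.

We have not optimized the logarithmic factors. The results are limited to bounded observations, one-sided maxima and nondegenerate covariance matrices. It would be useful to remove these restrictions, and to decide whether the bootstrap needs offsets at all in the model of Section 3.

## Appendix A. Proofs of the main results

Assumption 2.1 is in force throughout. We take $s=1$ when no order is specified. Put
$$w=L\eta=L^5/\sqrt n,$$
so that $wL\le1/L$. Since $n$ is large, so is $L$.

### A.1 Gaussian derivative bounds

**Lemma A.1.** Let $V\succeq vI_d$ and $\kappa=7\sqrt{L/v}$. For all $r\ge0$, $j$ and $x$,
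$$|\Phi_V|_r\le e\,r!\,\kappa^r,\tag{A.1}$$
$$\|\nabla^r\partial_j\Phi_V(x)\|_1\le3\,r!\,\kappa^r\big\{\phi_{V_{jj}}(x_j-\kappa^{-1})+\phi_{V_{jj}}(x_j+\kappa^{-1})\big\}.\tag{A.2}$$

*Proof.* First let $V=I_d$, $v=1$ and $\rho=1/\kappa$. The generating function of the Hermite polynomials gives
$$A(t):=\sum_{m\ge0}\frac{\rho^m}{m!}|\phi^{(m)}(t)|\le\phi(t)e^{\rho|t|+\rho^2/2}=e^{\rho^2}\phi(|t|-\rho).$$
We claim that $\Phi(t)+\rho A(t)\le1+1/d$ for all $t$. Put $t_0=1+\sqrt{2L}$, so that $\rho(1+t_0)\le1/2$.

- If $t<0$, then $\rho A(t)\le1/2\le1-\Phi(t)$.
- If $0\le t\le t_0$, Mills' inequality $\phi(t)\le(1+t)\{1-\Phi(t)\}$ gives $\rho A(t)\le\frac12e^{1/2}\{1-\Phi(t)\}$.
- If $t>t_0$, then $\rho A(t)\le e^{-L}\le1/d$.

This proves the claim. Since $\Phi_{I_d}$ is a product,
$$\sum_{r\ge0}\frac{\rho^r}{r!}\|\nabla^r\Phi_{I_d}(x)\|_1=\prod_{l=1}^d\sum_{m\ge0}\frac{\rho^m}{m!}|\Phi^{(m)}(x_l)|\le\prod_{l=1}^d\{\Phi(x_l)+\rho A(x_l)\}\le e .$$
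For $\partial_j\Phi_{I_d}$ the $j$th factor is $A(x_j)$, and the bound becomes $eA(x_j)$. Both assertions follow for $V=I_d$.

For general $V$, rescale and use $\Phi_V(x)=\mathbb E\Phi_{vI_d}(x-Y)$ with $Y\sim N(0,V-vI_d)$. ∎

Interpolating between covariance matrices gives, for fixed $r$ and $V,V'\succeq\frac12\sigma^2I_d$,
$$|\Phi_V-\Phi_{V'}|_r\le CL^{1+r/2}\|V-V'\|_\infty .\tag{A.3}$$

Call $g$ *regular* if $|g|_r\le Cr!(C\sqrt L)^r$ for all $r\ge0$, with $C$ independent of $r$. The polynomial $P_r$ has degree at most $3r$, and its coefficient tensors have entries bounded by $C$. Hence (A.1) and the inequality $(r+q)!\le2^{r+q}r!\,q!$ show that $F$ and $F_{n,s}$ are regular. They also give, for fixed $r$,
$$|F_{n,s}-F|_r\le CL^{(r+3)/2}/\sqrt n .\tag{A.4}$$

**Lemma A.2.** If $g$ is regular and $\rho\le3/L$, then for every $x$ and $q\in\{1,2\}$,
$$\sum_{j_1,\dots,j_q}\sup_{\|y-x\|_\infty\le\rho}|\partial_{j_1}\cdots\partial_{j_q}g(y)|\le CL^{q/2},\qquad \sum_j\sup_{\|y-x\|_\infty\le\rho}|\partial_jg(y)-\partial_jg(x)|\le C\rho L .$$

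*Proof.* Since $\rho\sqrt L$ is small, each derivative equals its Taylor series about $x$ on the cube. The first sum is therefore at most $\sum_{m\ge0}\rho^m|g|_{m+q}/m!$, and the second is at most $\sum_{m\ge1}\rho^m|g|_{m+1}/m!$. Now use regularity. ∎

**Lemma A.3.**

(i) $\mathcal T_\epsilon\subset[-C\sqrt L,C\sqrt L]$, and $G'\ge c$ on $\mathcal T_\epsilon$.

(ii) If all $\sigma_j=1$, then $\pi_\epsilon\le Cd^{-\sigma^2}e^{C\sqrt{\log d}}$.

(iii) If also $\Sigma\preceq KI_d$, then $\pi_\epsilon\le C\sqrt L/d$, and $|R(\alpha)|\le CL^2/\sqrt{nd}$ for $\alpha\in[\epsilon,1-\epsilon]$.

*Proof.* (i) The inclusion follows from Gaussian tail bounds. Gaussian isoperimetry gives $G'(t)\ge\phi\{\Phi^{-1}(G(t))\}/b$; see Song and Feng (2026, Lemma A.11).

(ii) Write $Z\sim N(0,\Sigma)$ as $\sigma\zeta+Y$, with $\zeta$ standard normal and independent of $Y$. Let $j^*$ maximize $\zeta_j$. Then $\max_jZ_j\ge\sigma\zeta_{j^*}+Y_{j^*}$. Given $\zeta$, the variable $Y_{j^*}$ is centered Gaussian with variance at most one. Thus $\inf\mathcal T_\epsilon\ge\sigma\sqrt{2\log d}-C$.

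(iii) Under these hypotheses, Song and Feng (2026, Lemma A.17 and Corollary A.2, with $k=1$) prove that $\phi(t)\le C\sqrt{\log d}/d$ and $t>1$ on $\mathcal T_\epsilon$ for large $d$, and that $|R(\alpha)|\le C\log^2(ed)/\sqrt{nd}$. Neither result assumes smoothness of $X$. For bounded $d$ the bound on $\pi_\epsilon$ is trivial. ∎

### A.2 The smoothed distribution function

Call the law $\nu$ of a centered vector $Y$ *admissible* if $\|Y\|_\infty\le2b$ and $\Delta:=\operatorname{Cov}(Y)-\Sigma$ satisfies
$$\delta:=\|\Delta\|_\infty\le L^2/\sqrt n .$$
The matrix $\operatorname{Cov}(Y)$ may be singular. Let $S$ be the normalized sum of $n$ independent copies of $Y$, and define
$$F_\nu(x)=\mathbb P(S\le x),\qquad F_\nu^\tau(x)=\mathbb E\prod_j\Phi\Big(\frac{x_j-S_j}\tau\Big),$$
$$Q_\nu=\frac12\langle\Delta,\nabla^2F\rangle-\frac1{6\sqrt n}\langle\mathbb EY^{\otimes3},\nabla^3F\rangle .$$
Note that $F^\eta_\nu(x)=\mathbb EF_\nu(x+\xi)$.

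**Proposition A.1.** Let $\nu$ be admissible.

(a) For $\tau\in\{\eta,w\}$, we have $F_\nu^\tau=g+\tilde g$, where $g$ is regular and $|\tilde g|_r\le C(dn)^{-s-3}$ for $r\le2$.

(b) $|F_\nu^\eta-F-Q_\nu|_0\le CL^9/n$.

(c) If $\nu$ is the law of $X$, then $|F_\nu^\eta(x)-\mathbb EF_{n,s}(x+\xi)|\le C(L^3/n)^{(s+1)/2}$ for all $x$.

*Proof.* Let $Z\sim N(0,\Sigma)$. Define the commuting operators
$$\Xi g(x)=\mathbb Eg(x-Y/\sqrt n),\qquad \Gamma g(x)=\mathbb Eg(x-Z/\sqrt n),\qquad D=\Xi-\Gamma .$$
Neither $\Xi$ nor $\Gamma$ increases any seminorm $|\cdot|_r$. With $H=\Phi_{\tau^2I_d}$, we have $F_\nu^\tau=\Xi^nH$ and $\Gamma^mH=\Phi_{(m/n)\Sigma+\tau^2I_d}$.

*Step 1: powers of $D$.* Taylor's formula in space for $\Xi$, and in time for the heat semigroup, gives
$$|Dg|_r\le\delta n^{-1}|g|_{r+2}+Cn^{-3/2}|g|_{r+3}+Cn^{-2}|g|_{r+4}.$$
Iterate this $j\ge1$ times. If $g$ satisfies (A.1) and $q\le4j$, then $|g|_{r+q}\le e\,r!(2\kappa)^r(8j\kappa)^q$. Hence, whenever $y:=8j\kappa/\sqrt n\le1$,
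$$|D^jg|_r\le e\,r!\,(2\kappa)^r(\delta y^2+Cy^3)^j .\tag{A.5}$$

*Step 2: Bergström's identity.* Put $J=\lceil(s+5)L\rceil$. Expand $(\Gamma+D)^n$, and group the words with at least $J$ letters $D$ by the position $m$ of the $J$th one. This gives
$$F_\nu^\tau=\sum_{j<J}\binom njD^j\Gamma^{n-j}H+\sum_{m=J}^n\binom{m-1}{J-1}\Xi^{n-m}D^J\Gamma^{m-J}H=:g+\tilde g .$$

The covariance of $\Gamma^{m-J}H$ has smallest eigenvalue at least $c(m+L^8)/n$. So (A.5) applies with $y\le CJ\sqrt{L/(m+L^8)}\le1$. We have $\binom{m-1}{J-1}\le(em/J)^J$ and
$$\frac{em}J(\delta y^2+Cy^3)\le C\big(\delta JL+J^2L^{3/2}L^{-4}\big)\le\frac1e .$$
Since $\kappa\le\sqrt n$ here, it follows that $|\tilde g|_r\le Cn^2e^{-J}\le C(dn)^{-s-3}$ for $r\le2$.

For $1\le j<J$, the function $\Gamma^{n-j}H$ satisfies (A.1) with $\kappa=C\sqrt L$. Put $\theta=L\delta+L^{3/2}/\sqrt n\le2L^3/\sqrt n$. Then (A.5) gives
$$\binom nj|D^j\Gamma^{n-j}H|_r\le e\,r!\,(C\sqrt L)^r(Cj^2\theta)^j .$$
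As $CJ^2\theta\le1/2$, the function $g$ is regular, which proves (a). The same estimate shows that
$$\Big|F_\nu^\tau-\sum_{j\le s}\binom njD^j\Gamma^{n-j}H\Big|_0\le C\theta^{s+1}.\tag{A.6}$$

*Step 3: proof of (b).* Use (A.6) with $s=1$ and $\tau=\eta$. By (A.3), $\Gamma^nH=F+O(L\eta^2)$. For $g_1=\Gamma^{n-1}H$, Taylor's formula gives
$$nDg_1=\frac12\langle\Delta,\nabla^2g_1\rangle-\frac1{6\sqrt n}\langle\mathbb EY^{\otimes3},\nabla^3g_1\rangle+O(L^2/n).$$
By (A.3), replacing $g_1$ by $F$ on the right costs $O(L^9/n)$.

*Step 4: proof of (c).* Now $\delta=0$ and $\theta=L^{3/2}/\sqrt n$. For $j\le s$ and $0\le\varepsilon\le n^{-1/2}$, define
$$\varphi_j(\varepsilon)=\sum_{i=0}^j(-1)^{j-i}\binom ji\,\mathbb E\,\Phi_{(1-i\varepsilon^2)\Sigma+\eta^2I_d}\big(x-\varepsilon(X_1+\dots+X_i)\big).$$
Then $\varphi_j(n^{-1/2})=D^j\Gamma^{n-j}H(x)$. Differentiation in $\varepsilon$ applies the operator $-\langle X_1+\dots+X_i,\nabla\rangle-i\varepsilon\langle\Sigma,\nabla^2\rangle$ inside the $i$th expectation. Since $\varepsilon\sqrt L\le1$, (A.1) gives $|\varphi_j^{(q)}|\le CL^{q/2}$ for fixed $q$.

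The Taylor series of $\varphi_j$ at zero is the formal series $B_\varepsilon(\nabla)^j\Phi_{\Sigma+\eta^2I_d}(x)$, where
$$B_\varepsilon(z)=\mathbb Ee^{-\varepsilon\langle X,z\rangle}e^{-\varepsilon^2z^\top\Sigma z/2}-1=O(\varepsilon^3).$$
At $\varepsilon=n^{-1/2}$, expand $\varphi_j$ to order $2j+s$ and multiply by $\binom nj=\binom{\varepsilon^{-2}}j$. The Taylor remainder and all terms of order greater than $s$ in $\varepsilon$ are
$$O\big(\varepsilon^{s+1}L^{j+(s+1)/2}\big)=O(\theta^{s+1}).$$
The left side of (2.1) equals $\sum_j\binom{\varepsilon^{-2}}jB_\varepsilon^j$, in which the indices $j>s$ contribute only powers of $\varepsilon$ greater than $s$. The remaining terms therefore add up to
$$\sum_{r\le s}n^{-r/2}P_r(\nabla)\Phi_{\Sigma+\eta^2I_d}(x)=\mathbb EF_{n,s}(x+\xi).$$
Together with (A.6), this proves (c). ∎

### A.3 Coordinates near the boundary

Fix $x$ and an admissible $\nu$. Define the events
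$$A_j=\{|S_j-x_j|\le2w\},\qquad B=\{S\le x+2w\mathbf 1\},$$
and put $\bar\pi=\pi(x)+n^{-s-1}$.

**Lemma A.4.** We have
$$\sum_j\mathbb P(A_j\cap B)\le Cw\sqrt L,\qquad \sum_{j\ne l}\mathbb P(A_j\cap A_l\cap B)\le Cw^2L,\qquad \max_j\mathbb P(A_j)\le Cw\bar\pi .$$

*Proof.* Let $y^{(j)}$ have $j$th coordinate $x_j$ and other coordinates $x_l+(L+2)w$. Since $\Phi(L)^d\ge1/2$,
$$w\,\partial_jF^w_\nu(y^{(j)})=\mathbb E\Big[\phi\Big(\frac{x_j-S_j}w\Big)\prod_{l\ne j}\Phi\Big(\frac{y_l^{(j)}-S_l}w\Big)\Big]\ge\frac{\phi(2)}2\,\mathbb P(A_j\cap B).$$
All the points $y^{(j)}$ lie within $3/L$ of $x$ in the maximum norm. Sum over $j$, and apply Proposition A.1(a) and Lemma A.2. This gives the first bound. The second follows in the same way from $\partial_j\partial_lF_\nu^w$, with coordinates $j$ and $l$ left unshifted.

For the third bound, put
$$u=\min\Big\{\min_l(x_l/\sigma_l)_+,\ \sqrt{2(s+1)L}\Big\},\tag{A.7}$$
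so that $e^{-u^2/2}\le\bar\pi$. Let $\lambda=u/\sigma_j$, and let $\mathbb P_\lambda$ be the law tilted by $e^{\lambda S_j}$. Then $\lambda x_j\ge u^2$, $\lambda w\le C$, and
$$\log\mathbb Ee^{\lambda S_j}\le\tfrac12\lambda^2(\sigma_j^2+\delta)+C\lambda^3/\sqrt n\le\tfrac12u^2+C .$$
Hence $\mathbb P(A_j)\le Ce^{-u^2/2}\,\mathbb P_\lambda(A_j)$. Under $\mathbb P_\lambda$ the summands of $S_j$ are i.i.d. and bounded, with variance at least $\sigma^2/2$. The univariate Berry–Esseen theorem gives $\mathbb P_\lambda(A_j)\le C(w+n^{-1/2})\le Cw$. ∎

### A.4 The lattice expansion

*Proof of Theorem 2.1.* Here $\nu$ is the law of $X$ and $S=S_n$. Put $h_j'=h_j/\sqrt n\le2b/\sqrt n$. The variable $S_j$ takes values in $\Lambda_j=\sqrt n\,a_j+h_j'\mathbb Z$. Let $\bar x_j$ be the midpoint of the cell $[\lambda,\lambda+h_j')$, $\lambda\in\Lambda_j$, that contains $x_j$. Then
$$F_n(x)=F_n(\bar x),\qquad \bar x_j-x_j=h_j'\,\psi\Big(\frac{\sqrt n\,x_j-na_j}{h_j}\Big).$$
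By (A.1) and (A.4),
$$F_{n,1}(\bar x)=F_{n,1}(x)+\langle\bar x-x,\nabla F(x)\rangle+O(L^2/n).$$
We may therefore assume $x=\bar x$. By Proposition A.1(b), it remains to show that $|F_n(x)-F^\eta_\nu(x)|\le CL^{12}/n$.

*Step 1: linearization.* Let $\chi(y)=\Phi(y/\eta)$ for $|y|\le w$, and $\chi(y)=1\{y\ge0\}$ otherwise. Then $|\chi(y)-\Phi(y/\eta)|\le e^{-L^2/2}$. So $\mathbb E\prod_j\chi(x_j-S_j)$ differs from $F_\nu^\eta(x)$ by at most $de^{-L^2/2}$. Put
$$u_j(y)=1\{y\le x_j\}-\chi(x_j-y),\qquad K_j(z)=\prod_{l\ne j}\chi(x_l-z_l).$$
Apply Taylor's formula to $\vartheta\mapsto\prod_j\{\chi(x_j-S_j)+\vartheta u_j(S_j)\}$ on $[0,1]$. Each factor lies in $[0,1]$ and vanishes when $S_j>x_j+w$. Also, $u_j(S_j)$ vanishes outside $A_j$. Lemma A.4 therefore gives
$$\Big|F_n(x)-\mathbb E\prod_j\chi(x_j-S_j)-\sum_j\mathbb E\{u_j(S_j)K_j(S)\}\Big|\le\sum_{j<l}\mathbb P(A_j\cap A_l\cap B)\le\frac{CL^{11}}n .\tag{A.8}$$

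*Step 2: summation by parts.* The lattice $\Lambda_j$ is symmetric about $x_j$ and does not contain $x_j$. Away from $x_j$, the function $u_j$ is odd about $x_j$. Hence $\sum_{y\in\Lambda_j}u_j(y)=0$. Define
$$W_j(y)=\sum_{y'\in\Lambda_j,\ y'<y}u_j(y').$$
Then $W_j$ vanishes outside $[x_j-w,x_j+w]$ and satisfies $|W_j|\le Cw\sqrt n=CL^5$. On $\Lambda_j$,
$$u_j(y)=W_j(y+h_j')-W_j(y).$$

*Step 3: exchanging one observation.* Fix $j$. Let $m$ and $m+h_j$ be the two points in Assumption 2.2. Denote their probabilities by $p_0,p_1\ge\beta$, and their numbers of occurrences among $X_{1j},\dots,X_{nj}$ by $N_0,N_1$. Let $X'$ be independent of the data, with the law of $X$ given $X_j=m+h_j$. Put $S^{(i)}=S+(X'-X_i)/\sqrt n$. For every bounded $g$,
$$p_0^{-1}\,\mathbb E\big[1\{X_{ij}=m\}\,g(S^{(i)})\big]=p_1^{-1}\,\mathbb E\big[1\{X_{ij}=m+h_j\}\,g(S)\big],$$
because both sides equal $\mathbb Eg(S^{(i)})$.

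Take $g(z)=W_j(z_j)K_j(z)$ and average over $i$. On $\{X_{ij}=m\}$ we have $S^{(i)}_j=S_j+h_j'$. It follows that
$$\begin{aligned}\mathbb E\{u_j(S_j)K_j(S)\}={}&\mathbb E\Big[W_j(S_j+h_j')K_j(S)\Big(1-\frac{N_0}{np_0}\Big)\Big]+\mathbb E\Big[W_j(S_j)K_j(S)\Big(\frac{N_1}{np_1}-1\Big)\Big]\\&+\frac1{np_0}\sum_{i=1}^n\mathbb E\Big[1\{X_{ij}=m\}\,W_j(S_j+h_j')\{K_j(S)-K_j(S^{(i)})\}\Big].\end{aligned}$$

In the first two terms the integrands vanish outside $A_j\cap B$. By Hoeffding's inequality, the factors in parentheses are at most $L/\sqrt n$ in absolute value, except with probability $Ce^{-cL^2}$. They are always at most $1/\beta$. By Lemma A.4, the sum of these terms over $j$ is at most
$$CL^5\cdot\frac L{\sqrt n}\cdot w\sqrt L+CdL^5e^{-cL^2}\le\frac{CL^{12}}n .$$

For the third term, note that $\|S^{(i)}-S\|_\infty\le2b/\sqrt n$. Thus
$$|\chi(x_l-S_l)-\chi(x_l-S_l^{(i)})|\le\Big(\frac{2b}{\eta\sqrt n}+2e^{-L^2/2}\Big)1_{A_l}\le CL^{-4}1_{A_l}.$$
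Telescope the product $K_j$. Each resulting summand vanishes unless $S_k\le x_k+2w$ for all $k\ne j$. The third term is therefore at most $CL\sum_{l\ne j}\mathbb P(A_j\cap A_l\cap B)$ in absolute value. Its sum over $j$ is at most $Cw^2L^2=CL^{12}/n$. Together with (A.8), this completes the proof. ∎

### A.5 Generic thresholds

**Lemma A.5.** Let $g$ be $F_{n,s}$, or $F_\nu$ with $\nu$ admissible. For each $x$, with probability at least $1-3e^{-2L^{3/2}}$,
$$|g(x+\xi)-\mathbb Eg(x+\xi)|\le C\big\{L^6\sqrt{\pi(x)/n}+n^{-(s+1)/2}\big\}.$$

*Proof.* Clip each $\xi_j$ to $[-w,w]$. This changes $\xi$ with probability at most $2de^{-L^2/2}\le e^{-2L^{3/2}}$. Since $|g|\le C$, it changes the mean by at most $Cde^{-L^2/2}$.

Let $c_j$ be the largest change in $g(x+z)$ when $z_j$ alone varies, for $z\in[-w,w]^d$. We claim that
$$\sum_jc_j\le Cw\sqrt L,\qquad \max_jc_j\le Cw\bar\pi .$$
For $g=F_\nu$ we have $c_j\le\mathbb P(A_j\cap B)$, and the claim is Lemma A.4.

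For $g=F_{n,s}$ we have $c_j\le2w\sup_{\|y-x\|_\infty\le w}|\partial_jg(y)|$. Lemma A.2 bounds the sum. With $u$ as in (A.7), inequality (A.2) gives, for such $y$,
$$|\partial_jg(y)|\le C\sum_{r\le s}(L^3/n)^{r/2}\exp\big\{-\tfrac12(u-C/\sqrt L)_+^2\big\}\le Ce^{-u^2/2}.$$
This proves the claim.

Thus $\sum_jc_j^2\le Cw^2\sqrt L\,\bar\pi$. By the bounded differences inequality (McDiarmid, 1989), the deviation exceeds $L^{3/4}(\sum_jc_j^2)^{1/2}$ with probability at most $2e^{-2L^{3/2}}$. This threshold is at most $CL^6\sqrt{\bar\pi/n}$. ∎

*Proofs of Theorem 2.2 and Corollary 2.1.* Apply Lemma A.5 to $F_n$ and to $F_{n,s}$, and compare the two means by Proposition A.1(c). This proves the theorem, with failure probability at most $6e^{-2L^{3/2}}$.

For the corollary, take a grid in $\mathcal T_\epsilon$ of mesh at most $n^{-s-1}$ that contains both endpoints. By Lemma A.3(i), $C\sqrt L\,n^{s+1}$ points suffice, so a union bound applies. Between grid points, $F_n(t\mathbf 1+\xi)$ is monotone and $F_{n,s}(t\mathbf 1+\xi)$ is $C\sqrt L$-Lipschitz in $t$. The bounds on $\pi_\epsilon$ are in Lemma A.3. ∎

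*Proof of Theorem 2.3.* Put $x=t\mathbf 1$. Let $\mathcal C$ be the $\sigma$-field generated by the cells of $\Lambda_1,\dots,\Lambda_d$ that contain $x_1+\xi_1,\dots,x_d+\xi_d$. Then $F_n(x+\xi)$ is $\mathcal C$-measurable, and the $\xi_j$ are independent given $\mathcal C$.

With probability at least $1/2$, the $j$th cell lies within $2w$ of $x_j$ for every $j$. On this event, the conditional density of $\xi_j$ varies by a factor at most $\exp\{2wh_j'/\eta^2\}\le2$ over an interval of length $h_j'\ge\beta/\sqrt n$. Hence $\operatorname{Var}(\xi_j\mid\mathcal C)\ge c/n$.

Let $m_j=\inf_{\|y-x\|_\infty\le2w}\partial_jF_{n,s}(y)$. On the same event, the conditional mean squared error is at least
$$\operatorname{Var}\{F_{n,s}(x+\xi)\mid\mathcal C\}\ge\sum_j\operatorname{Var}\big[\mathbb E\{F_{n,s}(x+\xi)\mid\xi_j,\mathcal C\}\,\big|\,\mathcal C\big]\ge\frac cn\sum_j(m_j)_+^2 .$$
Lemmas A.2 and A.3(i) and inequality (A.4) give
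$$\sum_jm_j\ge G'(t)-CL^2/\sqrt n-CwL\ge c .$$
By the Cauchy–Schwarz inequality, $\sum_j(m_j)_+^2\ge c/d$. ∎

### A.6 Coverage expansion

*Proof of Theorem 2.4.* Put
$$e_n=L^9/n+L^6\sqrt{\pi_\epsilon/n},\qquad q_\nu(t)=Q_\nu(t\mathbf 1),$$
and write $q$ for $q_\nu$ when $\nu$ is the law of $X$. Proposition A.1(b), Lemma A.5 and the grid argument above show that, for each admissible $\nu$,
$$\sup_{t\in\mathcal T_\epsilon}|F_\nu(t\mathbf 1+\xi)-G(t)-q_\nu(t)|\le Ce_n\tag{A.9}$$
with probability at least $1-e^{-L^{3/2}}$ over $\xi$. By (A.1),
$$|q_\nu|\le CL^3/\sqrt n,\qquad |q_\nu'|\le CL^{7/2}/\sqrt n,\qquad G'\le C\sqrt L,\qquad |G''|\le CL .$$
All points used below are within $O(1/L)$ of $c_\alpha$, and hence lie in $\mathcal T_\epsilon$.

*Step 1: the bootstrap quantile.* Let $\mathcal E$ be the event that all entries of
$$\bar X,\qquad n^{-1}\sum_iX_i^{\otimes2}-\Sigma,\qquad n^{-1}\sum_iX_i^{\otimes3}-\mathsf M$$
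are at most $L/\sqrt n$ in absolute value. Hoeffding's inequality gives $\mathbb P(\mathcal E^c)\le1/n$. On $\mathcal E$, the empirical law $\hat\nu$ of the vectors $X_i-\bar X$ is admissible.

By Fubini's theorem and Markov's inequality, there is a set of offsets of probability at least $1-ne^{-L^{3/2}}$ with the following property. For each $\xi$ in this set, with probability at least $1-2/n$ over the data, $\mathcal E$ occurs and (A.9) holds for $\hat\nu$. We work on this event.

Put $t_0=c_\alpha-q_{\hat\nu}(c_\alpha)/f_\alpha$. Taylor's formula gives $(G+q_{\hat\nu})(t_0)=1-\alpha+O(L^7/n)$. Since $(G+q_{\hat\nu})'\ge c$ on $\mathcal T_\epsilon$, (A.9) implies $|\hat c_{1-\alpha}-t_0|\le Ce_n$.

Define
$$V_i=\frac{\langle X_i^{\otimes2}-\Sigma,\Psi_\alpha\rangle}{2f_\alpha},\qquad \bar V=\frac1n\sum_iV_i,\qquad t_1=c_\alpha-\frac{q(c_\alpha)}{f_\alpha}.$$
Then $|V_i|\le CL$. On $\mathcal E$ we have $q_{\hat\nu}(c_\alpha)=q(c_\alpha)+f_\alpha\bar V+O(L^3/n)$. Therefore
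$$|\hat c_{1-\alpha}+\bar V-t_1|\le Ce_n .\tag{A.10}$$

*Step 2: the corrected summands.* Let $\mu$ be the law of $Y_i=X_i+V_i\mathbf 1/\sqrt n$. It does not depend on $\xi$, and
$$T+\bar V=\max_j\Big(n^{-1/2}\sum_iY_{ij}-\xi_j\Big).$$
With $m=\mathbb E(V_1X_1)$,
$$\operatorname{Cov}(Y_1)-\Sigma=\frac{m\mathbf 1^\top+\mathbf 1m^\top}{\sqrt n}+\frac{\mathbb EV_1^2}n\mathbf 1\mathbf 1^\top,\qquad \|\mathbb EY_1^{\otimes3}-\mathsf M\|_\infty\le\frac{CL}{\sqrt n}.$$
Thus $\mu$ is admissible. Since $m^\top\Psi_\alpha\mathbf 1/\sqrt n=R(\alpha)$,
$$q_\mu(c_\alpha)=q(c_\alpha)+R(\alpha)+O(L^3/n).$$

Discard also the offsets for which (A.9) fails for $\mu$. The total discarded probability is at most $(n+1)e^{-L^{3/2}}\le1/n$. For every remaining $\xi$, (A.10) shows that $\mathbb P(T\le\hat c_{1-\alpha}\mid\xi)$ lies between the two numbers
$$F_\mu\{(t_1\pm Ce_n)\mathbf 1+\xi\}\pm2/n .$$
By (A.9) and Taylor's formula, both equal
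$$G(c_\alpha)-q(c_\alpha)+q_\mu(c_\alpha)+O(\sqrt L\,e_n)=1-\alpha+R(\alpha)+O(\sqrt L\,e_n).$$
Taking complements proves the theorem. ∎

Corollary 2.2 follows from Theorem 2.4 and Lemma A.3(iii).

### A.7 Generic success probabilities

*Proof of Proposition 3.1.* Assumptions 2.1 and 2.2 hold with $b=a^{-1/2}$, $\beta=a$ and $h_j=\{p_j(1-p_j)\}^{-1/2}$. By Theorem 2.1, it suffices to bound
$$\sum_jh_j\,\partial_j\Phi_{\Sigma(p)}(t\mathbf 1)\,\psi\{\theta(p_j)\},\qquad \theta(z)=nz+t\sqrt{nz(1-z)} .$$

Let $p$ be uniform on $[a,1-a]^d$, and fix $t\in[0,L]$. Divide $[a,1-a]$ into $\lceil n(1-2a)\rceil$ equal intervals. Condition on the product of intervals containing $p$, and let $p^0$ be its center.

Since $U$ has uniform marginals, $\|\Sigma(p)-\Sigma(p^0)\|_\infty\le C/n$. By (A.1) and (A.3), replacing the weights $h_j\partial_j\Phi_{\Sigma(p)}(t\mathbf 1)$ by their values $v_j$ at $p^0$ changes the sum by $O(L^{3/2}/n)$. These values satisfy
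$$0\le v_j\le C\phi(t),\qquad \sum_jv_j\le C\sqrt L .$$

Under the conditioning, the $p_j$ are independent and uniform on intervals of length $n^{-1}\{1+O(1/n)\}$. On these intervals $\theta'=n\{1+O(L/\sqrt n)\}$. Since $\psi$ has period one and mean zero, a change of variables gives $|\mathbb E\psi\{\theta(p_j)\}|\le CL/\sqrt n$. Hoeffding's inequality now shows that, with probability at least $1-2e^{-2L^{3/2}}$,
$$\Big|\sum_jv_j\psi\{\theta(p_j)\}\Big|\le\frac{CL^{3/2}}{\sqrt n}+L^{3/4}\Big(\sum_jv_j^2\Big)^{1/2}\le\frac{CL^{3/2}}{\sqrt n}+CLe^{-t^2/4}.$$
This proves the bound for fixed $t$.

Finally, take a union bound over a grid of mesh at most $1/n$ in $[0,L]$. Between grid points, $F_n(t\mathbf 1)$ is monotone, $F_{n,1}(t\mathbf 1)$ is $C\sqrt L$-Lipschitz, and $e^{-t^2/4}$ changes by a bounded factor. ∎
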